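\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}

\begin{document}

\title[Krylov type equations with variable coefficients]{Hessian equations of Krylov type with variable coefficients on Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear combinations of complex Hessian operators of degree at most $k$ on closed Hermitian manifolds. Every coefficient is a function, which may vanish or change sign, and the associated polynomial is strictly right-Noetherian at each point. We give a necessary and sufficient condition for solvability, with no further hypothesis if $k\le4$ and under a semiconvexity hypothesis if $k\ge5$. This extends theorems of L.~Chen, Lin and Fang--Ma. The extra hypothesis cannot be omitted: we construct counterexamples with $C^{2,1/4}$ coefficients for every $k\ge5$, and with smooth coefficients for every $k\ge32$.
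\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed connected Hermitian manifold of complex dimension $n$, and let $\chi_0$ be a smooth real $(1,1)$-form, not necessarily closed. Put $\chi_u=\chi_0+\ddb u$. We are concerned with the equation
\begin{equation}\label{eq}
\chi_u^k\wedge\omega^{n-k}=\sum_{l=0}^{k-1}\alpha_l(z)\,\chi_u^l\wedge\omega^{n-l},\qquad 2\le k\le n.
\end{equation}
To it we attach the polynomials $p_z(t)=t^k-\sum_l\alpha_l(z)t^l$. Following Lin \cite{Lin1}, a monic polynomial $p$ of degree $k$ is \emph{right-Noetherian} if each $p^{(j)}$, $j<k$, has a largest real root $r_j$, and $r_0\ge r_1\ge\dots\ge r_{k-1}$. It is \emph{strictly} right-Noetherian if moreover $r_0>r_1$. The following cases of \eqref{eq} are known.

\begin{itemize}
\item The Monge--Amp\`ere equation was solved in \cite{Yau,TW}, the $J$-equation and the inverse $\sigma_k$ equations in \cite{SW,FLM,Sun,CS}, and the Hessian and Hessian quotient equations in \cite{HMW,DK,Sze}. For a fixed operator and a variable right-hand side, Guo--Song \cite{GS} characterized solvability through a min-max constant.

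\item Let $\omega$ be K\"ahler and $\chi_0$ closed. Suppose that each of $\alpha_0,\dots,\alpha_{k-2}$ is \emph{either positive or identically zero}, that they are not all zero, and that there are constants $c_l\le\alpha_l$ with
\begin{equation}\label{int}
\int_M\chi_0^k\wedge\omega^{n-k}\le\sum_{l=0}^{k-1}c_l\int_M\chi_0^l\wedge\omega^{n-l}.
\end{equation}
L.~Chen \cite{Chen} solved \eqref{eq} after adding a constant to $\alpha_{k-1}$, provided some $\chi_v$ in the G{\aa}rding cone $\Gamma_{k-1}$ satisfies
\begin{equation}\label{cone}
k\chi_v^{k-1}\wedge\omega^{n-k}>\sum_{l=1}^{k-1}l\alpha_l\,\chi_v^{l-1}\wedge\omega^{n-l}.
\end{equation}
Zhou--Chu \cite{ZC} obtained estimates and an existence theorem in $\Gamma_{k-1}$ on Hermitian manifolds.

\item Let $\omega$ be K\"ahler, $\chi_0$ closed, $p_z$ strictly right-Noetherian, and $\alpha_1,\dots,\alpha_{k-1}$ \emph{constant}. Then solvability is equivalent to a cone condition together with the integral identity obtained from \eqref{eq}. This is due to Lin \cite{Lin2} for $k=n$ and to Fang--Ma \cite{FM2} for all $k$. Numerical forms of the cone condition are given in \cite{CNX,FLZZ}.
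\end{itemize}

Chen \cite[Question 1.1]{Chen} asked whether coefficient functions which are negative or change sign can be allowed. In view of the last item, the natural form of this question is the following.

\begin{question}\label{Q}
Let all the coefficients vary, subject only to $p_z$ being strictly right-Noetherian for each $z$. Up to the choice of one normalizing constant, is the cone condition equivalent to the solvability of \eqref{eq}?
\end{question}

We show that, for $C^{2,\nu}$ coefficients, the answer is yes if $k\le4$ and no in general if $k\ge5$. We also give a hypothesis under which the answer is yes for all $k$.

The \emph{polarization} of $p=\sum b_lt^l$ is $P(\lambda)=\sum b_l\sigma_l(\lambda)/\binom nl$, $\lambda\in\R^n$. Thus \eqref{eq} reads $P_z(\lambda(\chi_u))=0$, where $\lambda(\cdot)$ denotes the eigenvalues with respect to $\omega$. We set
\[
\Gamma(p)=\{\lambda\in\R^n:\ P>0\text{ on }\lambda+[0,\infty)^n\}.
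\]
For example, $\Gamma(t^k)=\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.

\begin{definition}\label{def}
A solution $u\in C^2(M)$ of \eqref{eq} is \emph{admissible} if $\lambda(\chi_u)\in\overline{\Gamma(p_z)}$ at each $z$. The \emph{cone condition} holds if there is $v\in C^\infty(M)$ such that, at each $z$, we have $\lambda(\chi_v)+Re_i\in\Gamma(p_z)$ for all $i$ and all large $R$ (compare \cite{Sze}). We also define
\[
c_*=\sup\{c:\ \exists\,v\in C^\infty(M)\text{ with }\lambda(\chi_v-c\omega)\in\Gamma(p_z)\text{ for all }z\}.
\]
\end{definition}

Replacing $\chi_0$ by $\chi_0-c\omega$ lowers $c_*$ by $c$. So $c_*=0$ is a normalization, which takes the place of the integral identity. A function is \emph{semiconvex} if, in local coordinates, it is the sum of a convex function and a smooth one.

\begin{assumption}\label{Ass}
The coefficients lie in $C^{2,\nu}(M)$ for some $0<\nu<1$, and

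(i) $p_z$ is strictly right-Noetherian for every $z\in M$;

(ii) if $k\ge5$, the functions $r_2(z),\dots,r_{k-2}(z)$ are semiconvex.
\end{assumption}

\begin{remark}
No coefficient is required to have a sign. Both conditions hold, for example, whenever every $p_z$ has $k$ distinct real roots.
\end{remark}

\begin{theorem}\label{Main}
Under Assumption \ref{Ass}, equation \eqref{eq} has an admissible solution if and only if $c_*=0$ and the cone condition holds. The solution is unique up to a constant. It lies in $C^{4,\nu}(M)$, and it is smooth if the coefficients are smooth.
\end{theorem}

Theorem \ref{Main} contains the existence theorems of \cite{Lin2,FM2}; see Remark \ref{FMrem}. In the setting of \cite{Chen} it gives the next result. For $\chi_v\in\Gamma_{k-1}$, put
\[
G[v]=\frac{\chi_v^k\wedge\omega^{n-k}-\sum_{l<k}\alpha_l\chi_v^l\wedge\omega^{n-l}}{\chi_v^{k-1}\wedge\omega^{n-k+1}},\qquad
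a_*=\sup_{\chi_v\in\Gamma_{k-1}}\min_MG[v].
\]
The equation $G[u]=a$ is \eqref{eq} with $\alpha_{k-1}+a$ in place of $\alpha_{k-1}$.

\begin{theorem}\label{Main1}
Let the coefficients lie in $C^{2,\nu}(M)$, and let $\alpha_0,\dots,\alpha_{k-2}$ be nonnegative with positive sum. If $k\ge5$, assume that $\alpha_l^{1/(k-l)}$ is semiconvex for $2\le l\le k-2$. Then $G[u]=a$ has a solution with $\chi_u\in\Gamma_{k-1}$ if and only if $a=a_*$ and some $\chi_v\in\Gamma_{k-1}$ satisfies \eqref{cone} with $\alpha_{k-1}+a$ in place of $\alpha_{k-1}$. Uniqueness and regularity are as in Theorem \ref{Main}.

If $\omega$ and $\chi_0$ are closed and \eqref{int} holds, then $a_*\le0$, so that \eqref{cone} itself suffices.
\end{theorem}

For $k\ge5$, nonnegativity alone is not enough, even when $\alpha_0>0$.

\begin{theorem}\label{Counter}
Let $k=n\ge5$. There are a K\"ahler metric $\omega=\chi_0$ on $\mathbb{CP}^n$, an index $2\le l\le n-3$, a smooth $\alpha_0>0$ and a nonnegative $\alpha_l\in C^{2,1/4}$ with the following property. Put $\alpha_{n-1}=1$ and let the other coefficients vanish. Then \eqref{int} and \eqref{cone} hold, but for no $a\in\R$ does $G[u]=a$ have a $C^2$ solution with $\chi_u\in\Gamma_{n-1}$. If $n\ge32$, then $\alpha_l$ can be taken smooth.
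\end{theorem}

In particular, (ii) cannot be dropped from Assumption \ref{Ass} for any $k\ge5$. We do not know whether it can be dropped for $C^\infty$ coefficients when $5\le k\le31$.

The main difficulty is the dependence on $z$ in the $C^2$ estimate. We write \eqref{eq} by means of the canonical operator of $\Gamma(p_z)$ in the sense of Harvey--Lawson \cite{HL}, and show that this operator is concave \emph{jointly} in the eigenvalues and the roots $r_j$. For fixed roots, the convexity of $\Gamma(p)$ is due to Lin \cite{Lin1} when $k=n$ and to Fang--Ma \cite{FM1} in general. The parametrization by roots and the passage from quotient concavity to polarization also come from \cite{FM1}; we give direct proofs of the forms we need. The root $r_1$ need not be Lipschitz, and it is handled by an inequality of Glaeser type.

The estimates then follow the scheme of Hou--Ma--Wu \cite{HMW}, Dinew--Ko{\l}odziej \cite{DK} and Sz\'ekelyhidi \cite{Sze}. The constant $c_*$ is modelled on \cite{GS}, and the two-step continuity path on \cite{Sun,Chen}. Theorem \ref{Counter} is inspired by Wang's examples \cite{Wang} for the degenerate Monge--Amp\`ere equation (see also \cite{DPZ}).

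\section{Preliminaries}

We write $\one=(1,\dots,1)$. Inequalities between vectors are componentwise.

\subsection{Basic properties of right-Noetherian polynomials}

Let $D_k=\{r\in\R^k:r_0\ge\dots\ge r_{k-1}\}$, with interior $D_k^\circ$. The monic right-Noetherian polynomial with root sequence $r\in D_k$ is
\[
p_r(t)=k!\int_{r_0}^t\int_{r_1}^{t_1}\cdots\int_{r_{k-1}}^{t_{k-1}}dt_k\cdots dt_1 .
\]
The map $r\mapsto p_r$ is continuous, injective and proper, so $r$ depends continuously on $p_r$. The polarization $P_r$ is the unique symmetric multi-affine polynomial with $P_r(t\one)=p_r(t)$. In particular, polarization commutes with translation. Multi-affine polynomials are harmonic, so a nonzero one which is nonnegative on an open set is positive there.

\begin{lemma}\label{quot}
For $r\in D_k^\circ$ and $t>r_1$ (with $r_1=-\infty$ if $k=1$), let $q(t,r)=p_r(t)/p_r'(t)$. Then $q$ is concave in $(t,r)$ and nonincreasing in $r$, and $q(\cdot,r)$ has range $\R$. Moreover $q_t\ge1/k$, strictly if $k\ge2$, and $kq-t\to-r_{k-1}$ as $t\to\infty$.
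\end{lemma}

\begin{proof}
The limit follows from $p_r=t^k-kr_{k-1}t^{k-1}+\cdots$. For $k=1$ we have $q=t-r_0$. Let $k\ge2$. By induction the lemma holds for $\hat q=p_r'/p_r''$, which is positive for $t>r_1$. We have
\[
q_t=1-q/\hat q .
\]
On $(r_1,r_0]$ we have $q\le0<\hat q$. At a first point where $q=\hat q$ we would have $q_t=0<\hat q_t$, which is impossible. So $q<\hat q$ and $q_t>0$. Also $q\to-\infty$ as $t\downarrow r_1$. Hence $q(\cdot,r)$ has a smooth inverse $T(y,r)$, $y\in\R$, and
\[
T(0,r)=r_0,\qquad T_y=\Phi(y,T,r),\qquad \Phi(y,t,r)=1+\frac{y}{\hat q(t,r)-y}.
\]
Let dots denote derivatives along a line in $r$. Then
\[
\dot T_y=\Phi_t\dot T+\Phi_r\cdot\dot r,\qquad
\ddot T_y=\Phi_t\ddot T+D^2_{(t,r)}\Phi\big[(\dot T,\dot r),(\dot T,\dot r)\big],
\]
with $\dot T=\dot r_0$ and $\ddot T=0$ at $y=0$. The function $1/(\hat q-y)$ is convex in $(t,r)$ and nondecreasing in $r$. So the last term of the second equation has the sign of $y$, and the same holds in the first equation when $\dot r\ge0$. Integrating from $y=0$ in both directions, we find that $T$ is convex and nondecreasing in $r$.

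By homogeneity, $T(y,r)=|y|\,T(\pm1,r/|y|)$ for $\pm y>0$. Thus $T$ is jointly convex on each of these two sets, and hence everywhere, being smooth. Since $\{y\le q\}=\{t\ge T\}$, the function $q$ is concave and nonincreasing in $r$. Concavity and the limit give $q_t\ge1/k$. Equality at one point would hold on a half-line and make the rational function $q$ affine, which it is not.
\end{proof}

\begin{lemma}\label{convex}
The set $\{(\lambda,r)\in\R^n\times D_k^\circ:\lambda\in\Gamma(p_r)\}$ is open and convex, and $\Gamma(p_r)$ shrinks as $r\in D_k^\circ$ increases.
\end{lemma}

\begin{proof}
This is clear for $k=1$. Let $k\ge2$ and argue by induction on $n$. Write $\lambda=(\lambda',s)$ and $p=p_r$. As a function of $\lambda'\in\R^{n-1}$, $P_r(\lambda',s)$ is the polarization of
\[
\tilde p(t)=p(t)+\tfrac1n(s-t)p'(t).
\]
For $t>r_{j+1}$, where $r_k=-\infty$, we have
\begin{equation}\label{polar}
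n\tilde p^{(j)}=p^{(j+1)}H_j,\qquad H_j=(n-j)\frac{p^{(j)}}{p^{(j+1)}}-t+s .
\end{equation}
Let $0\le j<\tilde k:=\min\{k,n-1\}$. By Lemma \ref{quot}, $H_j$ is concave in $(t,s,r)$ and nonincreasing in $r$, and $\partial_tH_j>0$. As $t$ increases, $H_j$ runs from $-\infty$ to $+\infty$ if $n>k$, and from $-\infty$ to $s-r_{k-1}$ if $n=k$.

If $n=k$ and $s\le r_{k-1}$, then $\tilde p(t)<0$ for large $t$, so $\lambda\notin\Gamma(p)$. We therefore restrict $(s,r)$ to the open convex set $\Omega\subset\R\times D_k^\circ$ given by $s>r_{k-1}$ if $n=k$, and by no condition if $n>k$.

On $\Omega$, $\tilde p$ has degree $\tilde k$ and positive leading coefficient. The function $H_j$ has a unique zero $\tilde r_j(s,r)$, which is the largest root of $\tilde p^{(j)}$. This zero is smooth and convex in $(s,r)$, nonincreasing in $s$ and nondecreasing in $r$. Differentiating \eqref{polar} gives $\tilde p^{(j+1)}>0$ on $[\tilde r_j,\infty)$. Thus $\tilde r\in D_{\tilde k}^\circ$, and $\tilde p$ is a positive multiple of $p_{\tilde r}$.

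By definition, $\lambda\in\Gamma(p_r)$ if and only if $(s,r)\in\Omega$ and $\lambda'\in\Gamma(p_{\tilde r(s',r)})$ for all $s'\ge s$. By the inductive monotonicity it suffices to take $s'=s$. The assertions now follow from the inductive hypothesis and the properties of $\tilde r$.
\end{proof}

\subsection{The ellipticity and concavity}

\begin{proposition}\label{rho}
There is a concave function $\rho(\lambda,r)$ on $\R^n\times D_k$, symmetric and nondecreasing in $\lambda$ and nonincreasing in $r$, such that $\Gamma(p_r)=\{\rho(\cdot,r)>0\}$ and
\begin{equation}\label{rho1}
\begin{gathered}
\rho(\lambda+t\one,r)=\rho(\lambda,r-t\one)=\rho(\lambda,r)+t,\\
\rho(r_0\one,r)=0,\qquad P_r\big(\lambda-\rho(\lambda,r)\one\big)=0.
\end{gathered}
\end{equation}
It is $1$-Lipschitz in each argument for the maximum norm. If $r_0>r_1$, then $\partial_iP_r>0$ on $\{\rho(\cdot,r)\ge0\}$ for all $i$.
\end{proposition}

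\begin{proof}
For $r\in D_k^\circ$ let $\rho=\sup\{t:\lambda-t\one\in\Gamma(p_r)\}$. The Taylor coefficients of $p_r$ at $r_0$ are nonnegative and $p_r(r_0)=0$, so $\min\lambda_i-r_0\le\rho\le\max\lambda_i-r_0$. Lemma \ref{convex} gives concavity and monotonicity, and the translation rules are clear. These imply the Lipschitz bound.

If $\lambda\in\partial\Gamma(p_r)$, then $P_r$ is nonnegative on $\lambda+[0,\infty)^n$. Being multi-affine, it is nondecreasing there. Since $\Gamma(p_r)$ is open, $\lambda\notin\Gamma(p_r)$, and so $P_r(\lambda)=0$. This proves \eqref{rho1}.

Now extend $\rho$ to $r\in D_k$ by continuity. On the open set $\{\rho(\cdot,r)>0\}$ the polynomial $P_r$ is nonnegative, hence positive. So this set lies in $\Gamma(p_r)$, and the last identity in \eqref{rho1} gives the reverse inclusion.

Finally let $r_0>r_1$ and $r'=(r_1,r_1,r_2,\dots,r_{k-1})$. Then $P_{r'}-P_r$ is a positive constant, so $\{\rho(\cdot,r)\ge0\}\subset\Gamma(p_{r'})$. On this open set $\partial_iP_r=\partial_iP_{r'}$ is nonnegative, hence positive.
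\end{proof}

Under Assumption \ref{Ass}(i), we define
\[
f(z,\lambda)=\rho(\lambda,r(z)),\qquad F[u]=f(z,\lambda(\chi_u)).
\]
The admissible solutions of \eqref{eq} are exactly the solutions of $F[u]=0$, and $c_*=\sup_v\min_MF[v]$. Apply the implicit function theorem to the last identity in \eqref{rho1}. It shows that $f(z,\lambda(B))$ is locally a real analytic function of $\alpha_0(z),\dots,\alpha_{k-1}(z)$ and the Hermitian matrix $B$, and that
\begin{equation}\label{ell}
f_i:=\partial f/\partial\lambda_i>0,\qquad \sum_if_i=1\qquad\text{on }M\times\R^n.
\end{equation}
As $f$ is symmetric and concave in $\lambda$, the operator is concave in $B$, and $f_1\le\dots\le f_n$ when $\lambda_1\ge\dots\ge\lambda_n$.

\subsection{Some key lemmas}

We fix a finite atlas and work along lines $z+s\xi$, where $\xi\in\R^{2n}$ is a unit vector and $|s|\le s_0$ for a uniform $s_0>0$. Dots denote $s$-derivatives at $s=0$.

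\begin{lemma}\label{r1}
Let $k\ge3$, let Assumption \ref{Ass}(i) hold with $C^2$ coefficients, and let $r_2$ be Lipschitz. At a point where $d:=r_1-r_2>0$, put $E=p_z''(r_1)$. Then
\[
d^{k-2}\le E\le Cd,\qquad E\,\dot r_1^2\le Cd,\qquad E\,|\ddot r_1|\le C.
\]
\end{lemma}

\begin{proof}
Let $Q(s,t)=p'_{z+s\xi}(t)$, let $L$ be a Lipschitz constant of $r_2$, and let $J=\{t:|t-r_1|\le(L+1)d\}$. We have $p_z''(t)=\sum_{i=1}^{k-2}b_i(t-r_2)^i$ with $0\le b_i\le C$ and $b_{k-2}=k(k-1)$. This gives the bounds for $E$, and also
\begin{equation}\label{Qb}
|Q(0,\cdot)|\le CdE,\quad |Q_t(0,\cdot)|\le CE,\quad |Q_{tt}(0,\cdot)|\le CE/d\quad\text{on }J.
\end{equation}
Put $\ell=c\sqrt{dE}$, with a uniform $c>0$ so small that $\ell\le\min\{d,s_0\}$. Then $t_\pm=r_2(z\pm\ell\xi)$ lie in $J$.

For $t\in[r_1+Ld,r_1+(L+1)d]$ we have $t\ge t_\pm$, and so
\[
0\le Q_t(\pm\ell,t)\le Q_t(0,t)\pm\ell Q_{st}(0,t)+C\ell^2.
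\]
Thus $\ell|Q_{st}(0,\cdot)|\le CE$ on this interval. Since $Q_{st}(0,\cdot)$ is a polynomial of degree less than $k$, the same bound holds on $J$ with a larger $C$. Next, $p'\le0$ at $r_2$ for every right-Noetherian $p$. Therefore
\[
0\ge Q(\pm\ell,t_\pm)\ge\pm\ell Q_s(0,t_\pm)-CdE\ge\pm\ell Q_s(0,r_1)-CdE.
\]
At $(0,r_1)$ we conclude that $|Q_s|\le C\sqrt{dE}$ and $|Q_{st}|\le C\sqrt{E/d}$. The root $r_1$ is simple, and
\[
E\dot r_1=-Q_s,\qquad E\ddot r_1=-Q_{ss}-2Q_{st}\dot r_1-Q_{tt}\dot r_1^2 .
\]
Together with \eqref{Qb}, this proves the lemma.
\end{proof}

\begin{lemma}\label{key}
Under Assumption \ref{Ass}, for all $z$, $\xi$ as above and all $\lambda,\zeta\in\R^n$,
\[
|\nabla_zf(z,\lambda)|^2\le C(1+|\lambda|)^{1-\frac1k},\qquad
\frac{d^2}{ds^2}\Big|_{s=0}f(z+s\xi,\lambda+s\zeta)\le C(1+|\lambda|).
\]
\end{lemma}

\begin{proof}
Replacing $\lambda$ by $\lambda-f(z,\lambda)\one$, we may assume that $f(z,\lambda)=0$. Write $p=p_z$, $\Lambda=1+|\lambda|$ and $\Pi=\sum_i\partial_iP(\lambda)$. Differentiating the relations $p_r^{(i)}(r_i)=0$ gives
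\[
\partial p_r/\partial r_j=-p^{(j+1)}(r_j)\,p_{(r_0,\dots,r_{j-1})}/j!,
\]
where the last polynomial is $1$ if $j=0$. Let $P_{[j]}$ denote its polarization. Near $(\lambda,r(z))$, $\rho$ is the restriction of an analytic function, and
\begin{equation}\label{w}
w_j:=-\frac{\partial\rho}{\partial r_j}=\frac{p^{(j+1)}(r_j)\,P_{[j]}(\lambda)}{j!\,\Pi}\in[0,1].
\end{equation}
The bounds follow from Proposition \ref{rho} on $D_k^\circ$, and by continuity elsewhere. The case $j=0$ gives $\Pi\ge p'(r_0)\ge1/C$. Note also that $w_j=0$ if $r_j=r_{j+1}$.

We claim that, whenever $w_j>0$, there are numbers $b_j$, $m_j$ such that
\begin{equation}\label{claim}
\begin{gathered}
r_j(z+s\xi)\ge r_j(z)+b_js-m_js^2\quad\text{for small }|s|,\\
w_j^2b_j^2\le C\Lambda^{1-\frac1k},\qquad w_jm_j\le C\Lambda .
\end{gathered}
\end{equation}
The claim implies the lemma. Indeed, the joint concavity of $\rho$ then gives
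\[
f(z+s\xi,\lambda+s\zeta)\le s\Big(\sum f_i\zeta_i-\sum w_jb_j\Big)+s^2\sum w_jm_j,
\]
with equality at $s=0$.

The claim is clear if $r_j$ is semiconvex. The functions $r_0$ and $r_{k-1}$ are $C^2$, so two cases remain.

\textbf{Case 1.} $k=4$ and $j=2$. Here $p''=12((t-r_3)^2-\Delta)$ and $r_2=r_3+\sqrt\Delta$, with $0\le\Delta\in C^2(M)$. Glaeser's inequality $|\nabla\Delta|^2\le C\Delta$ shows that $r_2$ is Lipschitz, and that we can take $|b_2|\le C$ and $m_2= C/\sqrt\Delta$. As $p'''(r_2)=24\sqrt\Delta$, it suffices by \eqref{w} to prove that $P_{[2]}(\lambda)\le C\Lambda\Pi$.

Let $\pi(\tau)=P(\lambda+\tau\one)$. Then $\pi'(0)=\Pi$ and $\pi''(0)=12P_{[2]}(\lambda)+O(\Lambda)$. The function $\tau(t)=-\rho(\lambda,(t,r_1,r_2,r_3))$ is convex and satisfies $\pi(\tau(t))=p(t)$. Differentiating twice at $t=r_0$ gives
\[
\pi''(0)\le p''(r_0)\,\Pi^2/p'(r_0)^2\le C\Pi^2.
\]
Since also $\pi''(0)\le C\Lambda^2$, we get $\pi''(0)\le C\Lambda\Pi$, as required.

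\textbf{Case 2.} $k\ge3$ and $j=1$. We now know that $r_2$ is Lipschitz for every $k\ge3$, so Lemma \ref{r1} applies. Take $b_1=\dot r_1$ and $m_1=1+|\ddot r_1|$. By \eqref{w}, $w_1\le\min\{1,CE\Lambda\}$. Hence $w_1m_1\le C\Lambda$, and
\[
w_1^2b_1^2\le Cw_1d/E\le C\min\{d^{3-k},\,d\Lambda\}\le C\Lambda^{1-\frac1k}.
\]
For the last step, distinguish between $d\ge\Lambda^{-1/k}$ and $d<\Lambda^{-1/k}$.
\end{proof}

\section{$C^0$ estimate}

In Sections 3--5, Assumption \ref{Ass} holds and $u\in C^4(M)$ solves
\begin{equation}\label{Feq}
F[u]=\psi,\qquad \sup_Mu=0.
\end{equation}
We denote by $\lambda$ and $\mu$ the eigenvalues of $\chi_u$ and $\chi_0$, in decreasing order. We assume that, for some constants $R,\theta>0$,
\begin{equation}\label{sub}
f(z,\mu+Re_1)\ge\psi+2\theta\quad\text{on }M.
\end{equation}
Constants may depend on $M$, $\omega$, $\chi_0$, the coefficients, $R$, $\theta$ and $\|\psi\|_{C^2}$. By concavity and symmetry,
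\begin{equation}\label{trace}
\sigma_1(\lambda)/n\ge r_0+\psi\ge-C .
\end{equation}

\begin{lemma}\label{C0}
We have $|u|\le C_0$ for a uniform constant $C_0$.
\end{lemma}

\begin{proof}
We argue as in \cite{Sze}. By \eqref{trace} and the Green function of a Gauduchon metric conformal to $\omega$, we have $\|u\|_{L^1}\le C$. Take a unit coordinate ball $B$ centred at a minimum point of $u$, and let $v=u+\epsilon|z|^2$. Let $S$ be the set of points of $B$ at which $|Dv|<\epsilon/2$ and the tangent plane of $v$ lies below $v$ on $B$. The Alexandrov--Bakelman--Pucci inequality, in the form used in \cite{Sze}, states that $c_n\epsilon^{2n}\le\int_S\det D^2v$.

On $S$ we have $D^2v\ge0$. For a small uniform $\epsilon$ this gives $\lambda\ge\mu-\theta\one$. Then $\lambda_1\le\mu_1+R$, since otherwise \eqref{sub} would give $F[u]\ge\psi+\theta$. Thus $D^2v$ is nonnegative with bounded trace on $S$, and so $|S|\ge1/C$. Since $u\le\inf u+\epsilon$ on $S$, the $L^1$ bound completes the proof.
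\end{proof}

\section{$C^2$ estimate}

\subsection{Notations and some lemmas}

Write $\chi=\chi_u$ and $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$. Around a given point we choose holomorphic coordinates such that, at this point,
\[
g_{i\bar j}=\delta_{ij},\qquad \chi_{i\bar j}=\lambda_i\delta_{ij},\qquad \partial_1g_{i\bar j}=0\quad\text{for all }i,j.
\]
The last condition does not require $\omega$ to be K\"ahler. Indeed, a quadratic change of coordinates adds to $\partial_ag_{b\bar j}$ an arbitrary array $c^j_{ab}$ symmetric in $a,b$, and we only prescribe $c^j_{1b}$. These coordinate changes are uniformly bounded, so Lemma \ref{key} remains valid. Subscripts on $u$, and subscripts after a comma, denote ordinary partial derivatives. At the given point we set
\[
\mathcal L=\sum_if_i\partial_i\partial_{\bar i},\qquad Y_i=\frac{\chi_{1\bar1,i}}{\lambda_1},\qquad
\mathcal T=\frac1{\lambda_1}\sum_{\lambda_i<\lambda_1}\frac{f_i-f_1}{\lambda_1-\lambda_i}|\chi_{i\bar1,1}|^2\ge0.
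\]
We also put
\[
K=\sup_M|\partial u|^2+\big(1+\sup_M|\lambda|\big)^{1-\frac1k}.
\]

\begin{lemma}\label{L}
If $\lambda_1\ge1$ at the given point, then
\begin{align}
\mathcal L\log(\chi_{1\bar1}/g_{1\bar1})&\ge\mathcal T-\sum f_i|Y_i|^2-C,\label{L1}\\
\mathcal L|\partial u|^2&\ge\frac18\sum f_i\lambda_i^2-CK,\label{L2}\\
-\mathcal Lu&\ge2\theta-Rf_1.\label{L3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{trace}, $|\lambda|\le C\lambda_1$. The Hermitian matrix $B=g^{-1/2}\chi g^{-1/2}$ has eigenvalues $\lambda$, and at the point
\[
\partial_1B=\partial_1\chi,\qquad \partial_1\partial_{\bar1}B=\partial_1\partial_{\bar1}\chi+O(\lambda_1),\qquad \partial_pB_{ii}=\chi_{i\bar i,p}+O(|\lambda_i|).
\]
Differentiate $f(z,\lambda(B))=\psi$ twice in a real unit direction $\xi$. The usual formula for functions of eigenvalues (see \cite{Sze}) gives
\[
\ddot\psi=\sum_if_i\ddot B_{ii}+\frac{d^2}{ds^2}\Big|_{s=0}f(z+s\xi,\lambda+s\zeta)+\sum_{i\ne j}\frac{f_i-f_j}{\lambda_i-\lambda_j}|\dot B_{ij}|^2,
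\]
where $\zeta_i=\dot B_{ii}$. The quotients, read as limits if $\lambda_i=\lambda_j$, are nonpositive. By Lemma \ref{key} the middle term is at most $C\lambda_1$. Summing over the two real directions of $z^1$, we obtain
\[
\sum_if_i\chi_{i\bar i,1\bar1}\ge\lambda_1\mathcal T-C\lambda_1.
\]
Since $\chi_{1\bar1,i\bar i}=\chi_{i\bar i,1\bar1}+O(1)$, this gives \eqref{L1}.

Differentiating the equation once and using Lemma \ref{key}, we get
\[
\Big|\sum_if_iu_{i\bar ip}\Big|\le C\sqrt K+C\sum_if_i|\lambda_i|.
\]
On the other hand, by the Cauchy--Schwarz inequality,
\[
\mathcal L|\partial u|^2\ge\frac12\sum_{i,p}f_i\big(|u_{pi}|^2+|u_{p\bar i}|^2\big)+2\,\mathrm{Re}\sum_{i,p}f_iu_{i\bar ip}u_{\bar p}-CK.
\]
As $|u_{i\bar i}|^2\ge\lambda_i^2/2-C$, inequality \eqref{L2} follows.

The diagonal of $\chi_0$ is a convex combination of permutations of $\mu$, and $f_1\le\dots\le f_n$. So $-\mathcal Lu\ge\sum f_i(\mu_i-\lambda_i)$. By concavity and \eqref{sub},
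\[
\sum f_i(\mu_i-\lambda_i)+Rf_1\ge f(z,\mu+Re_1)-\psi\ge2\theta.
\]
This proves \eqref{L3}.
\end{proof}

\subsection{$C^2$ estimate}

\begin{lemma}\label{C2}
We have $\sup_M|\partial\overline\partial u|\le C(1+\sup_M|\partial u|^2)$.
\end{lemma}

\begin{proof}
It suffices to prove that $\lambda_1\le CK$ on $M$, because the second term of $K$ is then absorbed by Young's inequality. Following \cite{HMW}, let
\[
\varphi(s)=-\tfrac12\log\Big(1-\frac s{2K}\Big),\qquad \phi(t)=-At+\tfrac12t^2,
\]
where $A\ge C_0+1$ will be fixed below. On $[0,K]$ and $[-C_0,0]$ respectively,
\[
\frac1{4K}\le\varphi'\le\frac1{2K},\quad\varphi''=2(\varphi')^2,\qquad A\le-\phi'\le2A,\quad\phi''=1.
\]
It is enough to show that $\lambda_1\le CK$ at a maximum point of $\lambda_1e^{\varphi(|\partial u|^2)+\phi(u)}$. We may assume that $\lambda_1\ge1$ there. In the above coordinates,
\[
W=\log(\chi_{1\bar1}/g_{1\bar1})+\varphi(|\partial u|^2)+\phi(u)
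\]
has a local maximum at this point. Put $Z_i=\varphi'\partial_i|\partial u|^2$. From $W_i=0$ we get $Y_i+Z_i+\phi'u_i=O(1)$, so
\begin{equation}\label{first}
|Y_i|^2\le2|Z_i|^2+16A^2|u_i|^2+C_1.
\end{equation}
From $\mathcal LW\le0$ and Lemma \ref{L},
\begin{align*}
0\ge{}&\mathcal T+\sum f_i\big(2|Z_i|^2+|u_i|^2-|Y_i|^2\big)\\
&+\frac1{32K}\sum f_i\lambda_i^2+2A\theta-2ARf_1-C_2 .
\end{align*}
Here $C_1$ and $C_2$ do not depend on $A$. Fix $A$ with $2A\theta\ge C_1+C_2+1$, and set
\[
\delta=\frac1{48A^2},\qquad N_i=2|Z_i|^2+|u_i|^2+C_1-|Y_i|^2.
\]
Then
\begin{equation}\label{second}
0\ge\mathcal T+\sum f_iN_i+\frac1{32K}\sum f_i\lambda_i^2-2ARf_1+1,
\end{equation}
and \eqref{first} gives the two lower bounds
\begin{equation}\label{N}
N_i\ge-16A^2K,\qquad N_i\ge-(1-3\delta)|Y_i|^2.
\end{equation}

\textbf{Case 1.} $\lambda_n\le-\delta\lambda_1$. Since $f_n\ge1/n$, \eqref{second} and \eqref{N} yield
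\[
\frac{\delta^2\lambda_1^2}{32nK}\le16A^2K+2AR.
\]
Hence $\lambda_1\le CK$.

\textbf{Case 2.} $\lambda_n>-\delta\lambda_1$. Let $I=\{i:\delta f_i>f_1\}$. For $i\in I$ we have $\lambda_i<\lambda_1$ and
\[
\frac{f_i-f_1}{\lambda_1-\lambda_i}\ge\frac{1-\delta}{1+\delta}\,\frac{f_i}{\lambda_1},\qquad
|\chi_{i\bar1,1}|^2\ge(1-\delta)\lambda_1^2|Y_i|^2-\frac C\delta,
\]
because $\chi_{i\bar1,1}=\chi_{1\bar1,i}+O(1)$. Thus
\[
\mathcal T\ge(1-3\delta)\sum_{i\in I}f_i|Y_i|^2-\frac C{\delta\lambda_1^2}.
\]
We may assume that the last fraction is at most $1$. In \eqref{second}, use the second bound of \eqref{N} for $i\in I$ and the first for $i\notin I$. This gives
\[
0\ge f_1\Big(\frac{\lambda_1^2}{32K}-\frac{16nA^2K}{\delta}-2AR\Big).
\]
Since $f_1>0$, again $\lambda_1\le CK$.
\end{proof}

\section{The gradient estimate}

We use the Liouville theorem of Dinew--Ko{\l}odziej \cite{DK}: a bounded maximal $k$-subharmonic function on $\mathbb C^n$ with bounded gradient is constant.

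\begin{lemma}\label{C2a}
There are uniform constants $\beta\in(0,1)$ and $C$ with $\|u\|_{C^{2,\beta}}\le C$.
\end{lemma}

\begin{proof}
Suppose that $u_m$ are solutions of \eqref{Feq}, with uniform data, such that $N_m=\sup|\partial u_m|\to\infty$. Take coordinates centred at a maximum point of $|\partial u_m|$ with $g_{i\bar j}(0)=\delta_{ij}$, and put $v_m(w)=u_m(w/N_m)$. By Lemmas \ref{C0} and \ref{C2}, $v_m$, $\partial v_m$ and $\partial\overline\partial v_m$ are uniformly bounded. A subsequence therefore converges in $C^1_{\rm loc}(\mathbb C^n)$ to a bounded function $v$ with bounded gradient and $|\partial v(0)|=1$.

By Proposition \ref{rho}, $|f(z,\lambda)-\rho(\lambda,0)|\le C$. So $\lambda(\chi_{u_m})$ stays within bounded distance of $\{\rho(\cdot,0)=0\}=\partial\Gamma_k$. Hence the distance from the Euclidean eigenvalues of $\ddb v_m$ to $\partial\Gamma_k$ tends to zero locally uniformly. On each ball there are thus $\epsilon_m\to0$ such that $v_m+\epsilon_m|w|^2$ is $k$-subharmonic and its $k$-Hessian tends to zero uniformly. By \cite{Blo}, $v$ is $k$-subharmonic with vanishing Hessian measure, and hence maximal. This contradicts the Liouville theorem.

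So $\partial u$ and $\partial\overline\partial u$ are bounded. Our operator is concave, is $C^1$ in $z$, and by \eqref{ell} is uniformly elliptic on bounded sets of matrices. The complex Evans--Krylov estimate \cite{TWWY} now gives the $C^{2,\beta}$ bound.
\end{proof}

\section{The proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{Main}]
At a maximum point of $v-u$ we have $F[v]\le F[u]$. Hence $c_*$ is finite, and if $F[u]$ is a constant, this constant is $c_*$. If $F[u]=0$, then $f(z,\lambda(\chi_u)+e_i)>0$, so a smooth approximation of $u$ verifies the cone condition. This proves necessity. Uniqueness follows from \eqref{ell} and the strong maximum principle. Up to this point we have not used Assumption \ref{Ass}(ii).

Conversely, let $c_*=0$ and let the cone condition hold. Changing $\chi_0$, we may take $v=0$ in Definition \ref{def}. Put $\psi_0=F[0]$. By compactness and \eqref{ell}, there is $R>0$ with $f(z,\mu+Re_1)>\max\{\psi_0,0\}$ on $M$. Choose a smooth $\psi_1$ and $\theta>0$ with
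\[
\max\{\psi_0,0\}\le\psi_1\le f(z,\mu+Re_1)-2\theta.
\]
Set $\psi_t=(1-t)\psi_0+t\psi_1$ for $t\in[0,1]$, and $\psi_t=(2-t)\psi_1$ for $t\in[1,2]$. We look for $u_t\in C^{2,\nu}(M)$ and $c_t\in\R$ with
\begin{equation}\label{path}
F[u_t]=\psi_t+c_t.
\end{equation}
By Schauder theory such solutions lie in $C^{4,\nu}$, and they are smooth if the coefficients are. At $t=0$ we take $u_0=0$ and $c_0=0$.

The linearized operator $\mathcal L:C^{2,\nu}\to C^{\nu}$ has index zero. By the maximum principle its kernel consists of the constants, and its range does not contain $1$. Thus $(v,c)\mapsto\mathcal Lv-c$ is an isomorphism from $(C^{2,\nu}/\R)\times\R$ onto $C^\nu$, and the set of $t$ for which \eqref{path} is solvable is open.

At a minimum point of $u_t$ we have $\psi_t+c_t\ge\psi_0$, so $c_t\ge-C$. For $t\le1$, a maximum point of $u_t$ gives $c_t\le\max(\psi_0-\psi_t)\le0$. For $t\ge1$ we have $\psi_t\ge0$, so $c_t\le\min F[u_t]\le c_*=0$. In both cases $\psi=\psi_t+c_t\le\psi_1$ satisfies \eqref{sub}. By Lemma \ref{C2a} and the Schauder estimates, the set is also closed. At $t=2$ we get $F[u_2]=c_2$, and therefore $c_2=c_*=0$.
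\end{proof}

\begin{remark}\label{FMrem}
Let $\omega$ and $\chi_0$ be closed, let $\alpha_1,\dots,\alpha_{k-1}$ be constant, and assume (i) and the cone condition. Then (ii) is automatic, and $I(t)=\int_MP_z(\lambda(\chi_v+t\omega))\omega^n$ does not depend on $v$. Since $\partial_iP_z$ does not depend on $\lambda_i$, the cone condition and Proposition \ref{rho} give $I'>0$ on $[0,\infty)$. Suppose that $I(0)=0$. Then $c_*\le0$, and Theorem \ref{Main} applied to $\chi_0-c_*\omega$ gives $I(-c_*)=0$. So $c_*=0$, and we recover the existence theorems of \cite{Lin2,FM2}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Main1}]
We first verify Assumption \ref{Ass}. Put $\gamma_l=\alpha_l^{1/(k-l)}$. For $j\le k-2$ and $t>0$, $p_z^{(j)}(t)$ is a positive constant times $t^{k-j-1}h_j(t)$, where
\[
h_j(t)=t-c_{j,k-1}\alpha_{k-1}-\sum_{l=j}^{k-2}c_{jl}\frac{\gamma_l^{k-l}}{t^{k-l-1}},\qquad c_{jl}>0.
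\]
Since $h_j'\ge1$, we have $r_j=\inf\{t>0:h_j(t)>0\}$. (If this infimum is $0$, then $\alpha_j=0$, so $p_z^{(j)}(0)=0$.) Moreover $p_z^{(j+1)}(t)>0$ whenever $t>0$ and $t\ge r_j$. As $r_0>0$, condition (i) follows.

The function $h_j$ is concave and homogeneous of degree one in $(t,\gamma,\alpha_{k-1})$, and nonincreasing in $(\gamma,\alpha_{k-1})$. So $r_j$ is a sublinear nondecreasing function of $(\gamma_j,\dots,\gamma_{k-2},\alpha_{k-1})$. Composition with such a function preserves inequalities of the form $2\gamma(z)\le\gamma(z+y)+\gamma(z-y)+C|y|^2$. This gives (ii).

Next we identify the cones. Regard $G$ as a function of $\lambda\in\Gamma_{k-1}$. It is nondecreasing in each $\lambda_i$, and $\sum_i\partial_iG$ has a positive lower bound; see \cite{GZ} or \cite[Section 2]{Chen}. Each line parallel to $\one$ meets $\Gamma_{k-1}$ in a half-line. At its endpoint $G\to-\infty$, by Maclaurin's inequality $\sigma_l\ge c\,\sigma_{k-1}^{l/(k-1)}$. So $G$ has exactly one zero on the half-line. The points beyond this zero lie in $\Gamma(p_z)$ and the zero itself does not, so it is the zero of $f$. Thus
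\begin{equation}\label{ident}
f\ge0\iff\lambda\in\Gamma_{k-1}\text{ and }G\ge0,
\end{equation}
and likewise with strict inequalities.

Apply this with $\alpha_{k-1}+a$ in place of $\alpha_{k-1}$, and let $c_*(a)$ be the corresponding constant. The admissible solutions are then the solutions of $G[u]=a$ in $\Gamma_{k-1}$. If there is one, the maximum principle gives $a=a_*$. Proposition \ref{rho} gives $\partial_iP_z>0$ for all $i$, and this is the pointwise form of \eqref{cone}.

Conversely, \eqref{cone} and \eqref{ident} imply the cone condition of Definition \ref{def}. By \eqref{ident}, $c_*(a)>0$ exactly when $a<a_*$. Since $\rho$ is Lipschitz in $r$, the function $c_*(a)$ is continuous. Hence $c_*(a_*)=0$, and Theorem \ref{Main} applies.

Finally, if $a_*>0$, then $G[v]>0$ for some $\chi_v\in\Gamma_{k-1}$. When $\omega$ and $\chi_0$ are closed, integrating the numerator of $G[v]$ contradicts \eqref{int}.
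\end{proof}

\section{The counterexamples}

Write $z=(x,y)\in\mathbb C^l\times\mathbb C^m$ with $n=l+m$, and put $X=|x|^2$, $Y=|y|^2$. We use two sets of parameters:
\[
\text{(a)}\ \ m=3,\ l\ge2,\ N=16,\ \kappa=7;\qquad
\text{(b)}\ \ m=8,\ l\ge24,\ N=2,\ \kappa=\tfrac74.
\]
In both cases $\gamma:=\kappa/N<1$ and
\begin{equation}\label{par}
l(N-\kappa)\ge m(\kappa-1).
\end{equation}

\subsection{A singular barrier}

\begin{lemma}\label{barrier}
There are $U(l)\times U(m)$-invariant functions $\alpha\ge0$ and $V$ on $\mathbb C^n$, and constants $c,\varrho>0$, with the following properties.

(1) $\alpha$ is locally $C^{2,1/4}$ in case (a) and a polynomial in case (b). Moreover $\alpha(0,y)=\kappa^{m+1}Y^{m(\kappa-1)}$.

(2) $V$ is continuous, and smooth where $x\ne0$. We have $V(x,0)\ge cX^\gamma$ and $V(0,y)\le Y^\kappa$. The set $\{V<Y^\kappa\}$ meets every neighbourhood of $0$.

(3) On $\{V>Y^\kappa\}\cap B_\varrho$, the matrix $H=(V_{i\bar j})$ is positive definite and $\det H-\alpha\,\sigma_l(H)\ge c$.
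\end{lemma}

\begin{proof}
With $w=X/Y^N$, we take
\[
V=Y^\kappa h(w),\qquad\alpha=\kappa^{m+1}Y^{m(\kappa-1)}A(w).
\]
A prime will denote $w\,d/dw$, and $H_x$ the $x$-block of $H$. Let $s=\log X$ and $t=\log Y$. After a rotation, $H$ consists of the diagonal entries $V_s/X$ ($l-1$ times) and $V_t/Y$ ($m-1$ times), and of a $2\times2$ block with entries $V_{ss}/X$, $V_{st}/\sqrt{XY}$, $V_{tt}/Y$. Hence, where $XY\ne0$, we have $H>0$ if $h'$, $h''$, $h-h'/\gamma$ and $h-h'^2/h''$ are positive. In that case
\[
\frac{\det H}{\det H_x}=\kappa^{m+1}Y^{m(\kappa-1)}D[h],\qquad D[h]=\Big(h-\frac{h'}\gamma\Big)^{m-1}\Big(h-\frac{h'^2}{h''}\Big).
\]
We shall choose $h$ and $A$ so that $h<1$ for small $w>0$, and
\begin{equation}\label{goal}
H>0\quad\text{and}\quad\det H>\alpha\det H_x\qquad\text{on }\Sigma=\{x\ne0,\ V\ge Y^\kappa\}.
\end{equation}

\textbf{Case (a).} Let $h=w^{7/16}+w^{3/8}$, that is, $V=X^{7/16}+X^{3/8}Y$. Then $H>0$ wherever $x\ne0$, and $h<1$ for $w\le1/8$. Let $A\ge0$ be smooth, with $A(0)=1$ and $A=0$ for $w\ge1/8$. Then $\alpha=0$ on $\Sigma$, so \eqref{goal} holds. The function $\alpha$ is smooth off the origin. It is homogeneous of degree $36$ when $x$ and $y$ have weights $16$ and $1$. Its second derivatives have degree at least $4$, and are therefore H\"older continuous with exponent $4/16$.

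\textbf{Case (b).} Let $A=(1-2w/9)^2$, so that $\alpha=\kappa^9Y^2(Y^2-2X/9)^2$. Let
\[
h=h_0+\delta\zeta(w)w^{7/8},\qquad h_0=(1+w)^{3/8},
\]
where $\zeta$ is smooth, $\zeta=-1$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. The small constant $\delta>0$ is fixed below. A computation gives
\[
D[h_0]=\frac{(1+4w/7)^7}{(1+w)^4(1+3w/8)},
\]
and the four quantities above are positive for $h_0$.

We claim that $D[h_0]>A$ for all $w>0$. If $w\le9/2$, Bernoulli's inequality gives
\[
D[h_0]\ge(1+3w/8)^{-1}>e^{-4w/9}\ge A.
\]
If $w\ge9/2$, we use $1+4w/7\ge\frac47(1+w)$ and $(1+\frac7{4w})^3\ge1+\frac8{3w}$ to get
\[
D[h_0]\ge\tfrac83\big(\tfrac47\big)^7w^2>\tfrac1{20}w^2>\big(\tfrac29w\big)^2>A.
\]

Now consider small $w>0$ with $h(w)\ge1$, and put $v=3w/8$. Since $h_0\le1+v$, we have $\delta w^{7/8}=\tau v$ with $0<\tau\le1$. Up to errors $O(v^2)$ which are uniform in $\delta$,
\[
h=1+(1-\tau)v,\qquad h'=(1-\gamma\tau)v,\qquad h''=(1-\gamma^2\tau)v.
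\]
As $\gamma=7/8$, it follows, with errors of the same kind, that
\[
h-\frac{h'}\gamma=1-\frac v7,\qquad h-\frac{h'^2}{h''}=1-\frac{\tau(1-\gamma)^2}{1-\gamma^2\tau}\,v\ge1-\frac v{15}.
\]
Thus $D[h]\ge1-\frac25w-O(w^2)$, whereas $A=1-\frac49w+O(w^2)$. So \eqref{goal} holds for $w\le w_0$, with $w_0\in(0,1)$ independent of $\delta$.

On $[w_0,2]$, \eqref{goal} follows from the claim if $\delta$ is small. For $w\ge2$ we have $V=Y(Y^2+X)^{3/8}+\delta X^{7/8}$. The second term is plurisubharmonic, and the Schur complement of $H_x$ is monotone in $H$. So the claim gives \eqref{goal} there when $y\ne0$. At $y=0$, $H$ is block diagonal and positive, and $\alpha=0$.

In both cases (1) and (2) are now clear. To prove (3), note that $\Sigma\cup\{0\}$ is closed and invariant under $(x,y)\mapsto(b^Nx,by)$, $b>0$. So $\Sigma$ is compact modulo these dilations. A principal minor of $H$ with $i$ indices in $x$ and $j$ indices in $y$ scales by $b^{2i(\kappa-N)+2j(\kappa-1)}$, and $\alpha$ scales by $b^{2m(\kappa-1)}$. Hence $\sup_\Sigma\alpha\det H_x/\det H<1$. Since $N>1$, $\sigma_l(H)/\det H_x\to1$ as $z\to0$ in $\Sigma$. By \eqref{par}, $\det H$ has a positive lower bound on $\Sigma\cap B_1$. These three facts give (3).
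\end{proof}

\subsection{The proof of Theorem \ref{Counter}}

Use case (a) for $n\ge5$, or case (b) for $n\ge32$. We may assume that $\varrho<1/2$. Let $\omega=\chi_0$ be a $U(n)$-invariant K\"ahler metric on $\mathbb{CP}^n$ which equals $\ddb|z|^2$ on $B_1\subset\mathbb C^n$.

Choose smooth $U(l)\times U(m)$-invariant functions $\zeta_0,\zeta_1\ge0$ as follows. The function $\zeta_0$ is supported in $B_1$ and equals $1$ on $B_\varrho$. The function $\zeta_1\not\equiv0$ is supported in $B_{\varrho/2}\cap\{V<Y^\kappa\}$. Put
\[
\alpha_l=\tbinom nl\eta^m\zeta_0\,\alpha,\qquad\alpha_0=\epsilon+T\zeta_1.
\]
Here $\eta>0$ is so small that $\alpha_l<1/n$, and $\eta V<\varrho^2/2$ on $\overline{B_\varrho}$. We take $0<\epsilon<\min\{1/2,c\eta^n\}$, and $T$ is chosen below. With $\alpha_{n-1}=1$, condition \eqref{int} holds with $c_{n-1}=1$ and the other constants zero. Condition \eqref{cone} holds with $v=0$, since $n>n-1+l\alpha_l$. As $a$ is arbitrary, we may take $\alpha_{n-1}=0$ in proving nonexistence.

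Call a positive form $\chi$ \emph{strict} at a point if $\chi^n>\alpha_l\chi^l\wedge\omega^m+\alpha_0\omega^n$ there. This property is preserved when $\chi$ increases. The form $\omega$ is strict wherever $\zeta_1=0$. By Lemma \ref{barrier}(3), $\eta\ddb V$ is strict on $\{V>Y^\kappa\}\cap B_\varrho$.

\textbf{Step 1: the choice of $T$.} The values $T\ge0$ for which some K\"ahler form $\chi_v$ is strict everywhere form an interval $[0,T_0)$. Integration shows that $T_0<\infty$. We fix $T=T_0$. Then $a_*\le0$, because a form $\chi_v\in\Gamma_{n-1}$ with $G[v]>0$ is positive and strict. If $\chi_v$ is strict for $T'<T_0$, then $\sigma_n(\chi_v)>\epsilon$, and Maclaurin's inequality gives $G[v]\ge-C(T_0-T')$ with $C$ independent of $v$. Hence $a_*=0$.

Suppose now that $u\in C^2$ solves $G[u]=a$ with $\chi_u\in\Gamma_{n-1}$. The proofs of $a=a_*$ and of uniqueness in Section 6 did not use semiconvexity. So $a=0$, $\chi_u>0$, and $u$ is $U(l)\times U(m)$-invariant. Normalize $u(0)=0$, and put $U=u+|z|^2$ on $B_\varrho$.

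\textbf{Step 2: $U\ge\eta Y^\kappa$ on $B_\varrho$.} By Fischer's inequality and the equation,
\[
\det U_{x\bar x}\,\det U_{y\bar y}\ge\det(U_{i\bar j})\ge\eta^m\alpha\,\sigma_l(U_{i\bar j})\ge\eta^m\alpha\det U_{x\bar x}.
\]
Write $U(0,y)=b(t)$ with $t=\log Y$. Then $b_t^{m-1}b_{tt}\ge\eta^m\kappa^{m+1}e^{m\kappa t}$, and $b,b_t\to0$ as $t\to-\infty$. Integrating twice gives $U(0,y)\ge\eta Y^\kappa$. Since $U$ is radial and plurisubharmonic in $x$, we have $U(x,y)\ge U(0,y)$.

\textbf{Step 3: $U\ge\eta V$ on $B_\varrho$.} Let $\underline u=\max\{\eta V-|z|^2,-\varrho^2/2\}$ on $B_\varrho$, and $\underline u=-\varrho^2/2$ elsewhere. This function is continuous on $\mathbb{CP}^n$. Suppose that $u-\underline u$ has a negative minimum at $z_0$.

If $\underline u(z_0)=-\varrho^2/2$, then $u$ has a minimum at $z_0$, so $\chi_u\ge\omega$ there. By Step 2, $u\ge-\varrho^2/4$ on $B_{\varrho/2}$. So $z_0\notin B_{\varrho/2}$ and $\zeta_1(z_0)=0$.

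Otherwise $z_0\in B_\varrho$, and $U-\eta V$ has a negative local minimum at $z_0$. By Step 2, $V>Y^\kappa$ at $z_0$. So $V$ is smooth near $z_0$, and $\chi_u\ge\eta\ddb V$ at $z_0$.

In both cases $\chi_u$ is strict at $z_0$, which contradicts the equation. Hence $u\ge\underline u$, and in particular
\[
U(x,0)\ge c\eta|x|^{2\gamma},\qquad\gamma<1.
\]
But $U$ is even and $C^2$ with $U(0)=0$, so $U(x,0)=O(|x|^2)$. This contradiction proves Theorem \ref{Counter}. \qed

\begin{thebibliography}{99}

\bibitem{Blo} Z. B{\l}ocki, \emph{Weak solutions to the complex Hessian equation}, Ann. Inst. Fourier 55 (2005).

\bibitem{CNX} G. Chen, S. Nie and Y. Xu, \emph{A numerical criterion for complex Hessian type equations on projective manifolds}, arXiv:2608.03815.

\bibitem{Chen} L. Chen, \emph{Hessian equations of Krylov type on K\"ahler manifolds}, arXiv:2107.12035.

\bibitem{CS} T. Collins and G. Sz\'ekelyhidi, \emph{Convergence of the $J$-flow on toric manifolds}, J. Differential Geom. 107 (2017).

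\bibitem{DK} S. Dinew and S. Ko{\l}odziej, \emph{Liouville and Calabi--Yau type theorems for complex Hessian equations}, Amer. J. Math. 139 (2017).

\bibitem{DPZ} S. Dinew, S. Pli\'s and X. Zhang, \emph{Regularity of degenerate Hessian equation}, arXiv:1805.05761.

\bibitem{FLM} H. Fang, M. Lai and X. Ma, \emph{On a class of fully nonlinear flows in K\"ahler geometry}, J. Reine Angew. Math. 653 (2011).

\bibitem{FM1} H. Fang and B. Ma, \emph{Ideal G{\aa}rding polynomials}, arXiv:2607.16832.

\bibitem{FM2} H. Fang and B. Ma, \emph{Spectral G{\aa}rding elliptic equations}, arXiv:2610.15434.

\bibitem{FLZZ} J. Fu, X. Li, D. Zhang and Z. Zhang, \emph{Nakai--Moishezon type criteria for Hessian type equations on compact K\"ahler manifolds}, arXiv:2609.40238.

\bibitem{GZ} P. Guan and X. Zhang, \emph{A class of curvature type equations}, arXiv:1909.03645.

\bibitem{GS} B. Guo and J. Song, \emph{Sup-slopes and sub-solutions for fully nonlinear elliptic equations}, arXiv:2405.03074.

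\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{The inhomogeneous Dirichlet problem for natural operators on manifolds}, Ann. Inst. Fourier 69 (2019).

\bibitem{HMW} Z. Hou, X.-N. Ma and D. Wu, \emph{A second order estimate for complex Hessian equations on a compact K\"ahler manifold}, Math. Res. Lett. 17 (2010).

\bibitem{Lin1} C.-M. Lin, \emph{On the convexity of general inverse $\sigma_k$ equations}, J. Funct. Anal. 285 (2023).

\bibitem{Lin2} C.-M. Lin, \emph{On the solvability of general inverse $\sigma_k$ equations}, arXiv:2310.05339.

\bibitem{SW} J. Song and B. Weinkove, \emph{On the convergence and singularities of the $J$-flow with applications to the Mabuchi energy}, Comm. Pure Appl. Math. 61 (2008).

\bibitem{Sun} W. Sun, \emph{On a class of fully nonlinear elliptic equations on closed Hermitian manifolds}, arXiv:1310.0362.

\bibitem{Sze} G. Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. 109 (2018).

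\bibitem{TWWY} V. Tosatti, Y. Wang, B. Weinkove and X. Yang, \emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry}, Calc. Var. Partial Differential Equations 54 (2015).

\bibitem{TW} V. Tosatti and B. Weinkove, \emph{The complex Monge--Amp\`ere equation on compact Hermitian manifolds}, J. Amer. Math. Soc. 23 (2010).

\bibitem{Wang} X.-J. Wang, \emph{Some counterexamples to the regularity of Monge--Amp\`ere equations}, Proc. Amer. Math. Soc. 123 (1995).

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

\bibitem{ZC} J. Zhou and Y. Chu, \emph{Hessian equations of Krylov type on compact Hermitian manifolds}, Open Math. 20 (2022).

\end{thebibliography}

\end{document}
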